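# Approximating the Diagonal of a Laplacian's Pseudoinverse with a Single Random Walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several centrality measures for complex networks depend only on the diagonal of $\mathbf L^\dagger$, the pseudoinverse of the graph Laplacian. Angriman, Predari, van der Grinten and Meyerhenke showed how to approximate this diagonal within $\pm\epsilon$, with probability $1-\delta$, in time $\mathcal O(m\cdot\operatorname{ecc}^3(u)\cdot\epsilon^{-2}\log(m/\delta))$. Here $m$ is the number of edges and $\operatorname{ecc}(u)$ is the eccentricity of an arbitrary vertex $u$. Their proof combines uniform spanning trees, Wilson's algorithm and a fast Laplacian solver.

We give a short, self-contained proof of the same guarantee that needs none of these tools. Our algorithm runs one simple random walk and records, for each vertex, the step at which the walk completes a fixed number of round trips between that vertex and random destinations. These finishing times determine both the output and the required length of the walk. A single tail estimate therefore proves both accuracy and running time, and the time bound holds in the worst case.

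## 1 Introduction

Large networks are often analyzed by viewing their edges as resistors. Let $G=(V,E)$ be a graph with $n$ vertices, $m$ edges and Laplacian $\mathbf L$, and let $\mathbf r(v,s)$ be the effective resistance between $v$ and $s$. The *electrical closeness* [5] of a vertex is

$$c^{el}(v):=\frac{n-1}{\sum_{s\in V}\mathbf r(v,s)}.$$

This measure and the Kirchhoff index can both be read off from $\operatorname{diag}(\mathbf L^\dagger)$ [1, 4]. Since $\mathbf L^\dagger$ is dense in general, one would like to obtain its diagonal without forming the matrix.

The main theorem of Angriman et al. [1, Section 3.3] provides an absolute $\pm\epsilon$-approximation in time $\mathcal O(m\cdot\operatorname{ecc}^3(u)\cdot\epsilon^{-2}\log(m/\delta))$. This is nearly linear for *small-world* graphs, those of diameter $\mathcal O(\log n)$. The proof has a combinatorial part and a numerical part:

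- The combinatorial part estimates the resistances to $u$. It uses Kirchhoff's description of currents by spanning trees, the correctness and running time of Wilson's algorithm [19], a data structure for aggregating trees, and Hoeffding's inequality.
- The numerical part computes one column of $\mathbf L^\dagger$. It uses the solver of Cohen et al. [7], a comparison of norms, and a lower bound on the second eigenvalue of $\mathbf L$.

**Contribution and Outline.** We prove the same guarantee with a simpler algorithm (Section 3). The analysis consists of the commute time identity, a moment bound for hitting times, and one Chernoff-type computation. Each takes a few lines, and we prove all three. Beyond basic linear algebra and probability, no outside result is used.

Our theorem concerns this new algorithm, not the spanning tree procedure of [1]. The inputs, error, success probability and time bound are the same, and the statement is slightly stronger in two respects. First, our time bound holds for every run, whereas [1] bounds the cost of sampling a tree in expectation. Second, we incur no solver cost. In [1] this cost is $\tilde{\mathcal O}(m\log^{1/2}n\,\log(n/\epsilon))$, which the stated bound does not absorb when $\operatorname{ecc}(u)$ and $\epsilon$ are constant and $\delta=1/n$. (The follow-up [10] lists it as a separate term.)

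Pseudocode and complete proofs are in Appendix A.

## 2 Preliminaries

### 2.1 Problem Description and Notation

Throughout, $G$ is simple, connected, undirected and unweighted, with $n\ge3$, and is given by adjacency arrays. Arithmetic operations and drawing a uniformly random integer take constant time. We write $\mathbf e_x$ for the unit vector of vertex $x$, and $\operatorname{ecc}(u):=\max_x\operatorname{dist}(u,x)$. All distances in $G$ are at most $2\operatorname{ecc}(u)$.

**Effective resistance and farness.** The Laplacian is the symmetric matrix with $\mathbf p^T\mathbf L\mathbf p=\sum_{\{x,y\}\in E}(\mathbf p[x]-\mathbf p[y])^2$. The rows and columns of both $\mathbf L$ and $\mathbf L^\dagger$ sum to zero. The effective resistance is

$$\mathbf r(x,y):=(\mathbf e_x-\mathbf e_y)^T\mathbf L^\dagger(\mathbf e_x-\mathbf e_y)=\mathbf L^\dagger[x,x]-2\mathbf L^\dagger[x,y]+\mathbf L^\dagger[y,y].$$

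Averaging over one argument gives the *normalized electrical farness* (cf. [1, 4])

$$\rho(v):=\frac1n\sum_{s\in V}\mathbf r(v,s)=\mathbf L^\dagger[v,v]+\frac{\operatorname{tr}(\mathbf L^\dagger)}{n}.$$

Summing over $v$ shows that $\sum_v\rho(v)=2\operatorname{tr}(\mathbf L^\dagger)$, and hence

$$\mathbf L^\dagger[v,v]=\rho(v)-\frac1{2n}\sum_{w\in V}\rho(w).\tag{1}$$

**Random walks.** A simple random walk moves to a uniformly random neighbor in each step. Let $H(x,y)$ be the expected number of steps it needs to reach $y$ from $x$, with $H(y,y)=0$. These values are finite because $G$ is finite and connected. The following classical fact is proved in Appendix A.2.

**Lemma 1** (Chandra et al. [6]). *For all $x,y\in V$,*

$$H(x,y)+H(y,x)=2m\cdot\mathbf r(x,y)\le 2m\cdot\operatorname{dist}(x,y).$$

### 2.2 Related Work

**Solving Laplacian systems.** Spielman and Srivastava [16] approximate effective resistances by a random projection followed by $\mathcal O(\epsilon^{-2}\log n)$ calls to a Laplacian solver. Lu, Xu and Zhang [13] apply this method to $\operatorname{diag}(\mathbf L^\dagger)$ and obtain a relative error guarantee. The analysis rests on the Johnson–Lindenstrauss lemma and on a nearly linear time solver.

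**Spanning trees and loop-erased walks.** The algorithm of [1] extends the tree sampling approach of Hayashi, Akiba and Yoshida [11]. The closest later work is by Liao et al. [12]. They express $\mathbf L^\dagger$ through the inverse of $\mathbf L$ with one row and column deleted, and estimate that inverse from spanning trees or loop-erased walks. Related samplers exist for the diagonal of the forest matrix [10, 17]. All these methods build on Wilson's algorithm, which our proof avoids.

**Plain random walks.** Peng, Lopatta, Yoshida and Goranci [14] estimate the resistance of a single pair from the commutes of a random walk between the two vertices. On expanders, collections of short walks support resistance queries for all pairs, at a cost that depends on the spectral gap (see [15] and its references). Estimating farness from uniformly random destinations goes back to Eppstein and Wang [8]. Bergamini et al. [2] use this idea for electrical closeness, together with a solver.

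We take commutes and random destinations from these works. Our moment bound is a discrete form of Kac's moment formula [9], and our tail estimate is the usual proof of Bernstein's inequality [3, Section 2.8]. What we add is to measure the commutes of all $n$ vertices on one walk at constant cost per commute, and to observe that this gives the bound of [1]. We are not aware of an earlier proof along these lines.

## 3 Approximation Algorithm

### 3.1 Overview

A *round with home $v$* consists of two *legs*. We draw a destination $s\in V$ uniformly at random, follow the walk until it is at $s$, and then follow it until it is at $v$. A leg has length zero if the walk is already at its target. By Lemma 1, a round that also starts at $v$ has expected length $2m\rho(v)$. This suggests the following algorithm.

1. Run one simple random walk from $u$ for $N$ steps.
2. For each $v\in V$, mark off $k$ consecutive rounds with home $v$ on this walk, beginning at time $0$ and using independent destinations. Let $T_v$ be the time at which the last round ends.
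3. Set $\tilde\rho(v):=T_v/(2mk)$ and return the right-hand side of Eq. (1) with $\tilde\rho$ in place of $\rho$.

The parameters are

$$\alpha:=\frac{\epsilon}{12\operatorname{ecc}(u)},\qquad k:=\left\lceil\frac{8\ln(2n/\delta)}{\alpha^2}\right\rceil,\qquad b:=8m\cdot\operatorname{ecc}(u),\qquad N:=2bk.\tag{2}$$

The times $T_v$ of different vertices are dependent. This does no harm, because we combine them only through a union bound.

### 3.2 Farness Approximation on a Shared Walk

Step 2 does not require a separate pass over the walk for each vertex. Give each vertex $v$ a *token*, and give each vertex a *bucket* that holds tokens. Token $v$ always lies in the bucket of the target of its current leg.

When the walk is at $x$, the tokens in the bucket of $x$ are exactly those whose legs end now. Each of them moves to the bucket of its next target, or retires if it has completed $2k$ legs. Thus the work is constant per step of the walk and constant per completed leg. Algorithm 1 in Appendix A.1 gives the pseudocode.

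### 3.3 Algorithm Analysis

All we need to know about a round is its mean and a bound on its moments. The next two statements are proved in Appendices A.3 and A.4.

**Lemma 2.** *Let $Y$ be the length of a round with home $v$ that starts at an arbitrary vertex $x$. Then $\mathbb E[Y^j]\le j!\,b^j$ for all integers $j\ge1$. If $x=v$, then $\mathbb E[Y]=2m\rho(v)$.*

**Theorem 3.** *Let $G$ be a connected, undirected, unweighted graph, and let $u\in V$, $0<\epsilon\le2\operatorname{ecc}(u)$ and $0<\delta<1$. With probability at least $1-\delta$, Algorithm 1 approximates all entries of $\operatorname{diag}(\mathbf L^\dagger)$ with absolute error at most $\epsilon$. It always terminates in time*

$$\mathcal O\big(m\cdot\operatorname{ecc}^3(u)\cdot\epsilon^{-2}\cdot\log(m/\delta)\big).$$

*For small-world graphs and $\delta=1/n$, this is $\mathcal O(m\log^4n\cdot\epsilon^{-2})$.*

**Remark 4.** The upper bound on $\epsilon$ excludes only a trivial case. Since $0\le\mathbf L^\dagger[v,v]\le\rho(v)\le2\operatorname{ecc}(u)$, the zero vector is a valid answer for larger $\epsilon$.

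### 3.4 Generalizations

**Weighted graphs.** Suppose the edges have weights (conductances) of at least $1$, and let $\operatorname{vol}(G)\ge 2m$ be the sum of the weighted degrees. Let the walk choose edges proportionally to their weights. With alias tables [18], a step takes constant time after $\mathcal O(m)$ preprocessing.

The proof of Lemma 1 then gives $H(x,y)+H(y,x)=\operatorname{vol}(G)\cdot\mathbf r(x,y)$. It also gives $\mathbf r(x,y)\le\operatorname{dist}(x,y)$ for the hop distance, because weights of at least $1$ only increase the quadratic form. The remaining analysis uses the walk only through Lemma 1 and the Markov property. So if $2m$ is replaced by $\operatorname{vol}(G)$ in the algorithm, Theorem 3 holds with $\operatorname{vol}(G)$ in place of the leading factor $m$.

## 4 Conclusions

The guarantee of Angriman et al. follows from timing round trips on one random walk. The factor $\operatorname{ecc}^3(u)$ has a direct explanation: a round takes $\mathcal O(m\cdot\operatorname{ecc}(u))$ steps in expectation, and absolute error $\epsilon$ is reached after $\mathcal O(\operatorname{ecc}^2(u)\,\epsilon^{-2}\log(n/\delta))$ rounds. We have not optimized the constants or run experiments, and we make no claim that the algorithm competes in practice with the implementations of [1, 12].

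## A Algorithmic Details and Proofs

### A.1 The Algorithm in Detail

Buckets are linked lists, and all random choices are independent.

**Algorithm 1.** Input: $G,u,\epsilon,\delta$. Output: an approximation of $\operatorname{diag}(\mathbf L^\dagger)$.

```
 1  compute ecc(u) by breadth-first search; set k and N as in Eq. (2)
 2  for v in V: legs[v] ← 0; put token v in a uniformly random bucket
 3  x ← u
 4  for t = 0, 1, ..., N:
 5      while the bucket of x is not empty:
 6          remove a token v from it; legs[v] ← legs[v] + 1
 7          if legs[v] = 2k:         T[v] ← t        (token v retires)
 8          else if legs[v] is odd:  put token v in the bucket of v
 9          else:                    put token v in a uniformly random bucket
10      x ← a uniformly random neighbor of x
11  if some token has not retired: return the zero vector     (failure)
12  S ← the sum of all T[v]
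13  return (T[v] − S/(2n)) / (2mk) for every v in V
```

### A.2 Proof of Lemma 1

Let $\mathbf h_y$ be the vector with entries $\mathbf h_y[x]=H(x,y)$, and let $\mathbf d$ be the vector of degrees. For $x\ne y$, conditioning on the first step gives

$$H(x,y)=1+\frac1{\mathbf d[x]}\sum_{z:\{x,z\}\in E}H(z,y),$$

that is, $(\mathbf L\mathbf h_y)[x]=\mathbf d[x]$. The entries of $\mathbf L\mathbf h_y$ sum to zero, so $\mathbf L\mathbf h_y=\mathbf d-2m\,\mathbf e_y$. Hence $\mathbf p:=(\mathbf h_y-\mathbf h_x)/(2m)$ satisfies $\mathbf L\mathbf p=\mathbf e_x-\mathbf e_y$. Since $\mathbf L\mathbf L^\dagger\mathbf L=\mathbf L$, we obtain

$$\mathbf r(x,y)=\mathbf p^T\mathbf L\mathbf p=\mathbf p[x]-\mathbf p[y]=\frac{H(x,y)+H(y,x)}{2m}.$$

Now write $\mathbf p[x]-\mathbf p[y]$ as the sum of the differences of $\mathbf p$ along a shortest path. By Cauchy–Schwarz,

$$\mathbf r(x,y)^2\le\operatorname{dist}(x,y)\cdot\mathbf p^T\mathbf L\mathbf p=\operatorname{dist}(x,y)\cdot\mathbf r(x,y).\qquad\square$$

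### A.3 Proof of Lemma 2

If $x=v$, then Lemma 1 gives $\mathbb E[Y]=\frac1n\sum_s\big(H(v,s)+H(s,v)\big)=2m\rho(v)$.

For the moments, let $\tau$ be the time the walk needs to reach a fixed target from a fixed start. Lemma 1 gives $\mathbb E[\tau]\le4m\cdot\operatorname{ecc}(u)=b/2$. We show by induction on $j$ that

$$\mathbb E[\tau^j]\le j!\,(b/2)^j$$

for every start and target. The case $j=1$ is the bound just noted. For $j\ge2$, comparing an integral with a sum gives

$$\tau^j=j\int_0^\tau z^{j-1}\,dz\le j\sum_{t=0}^{\tau-1}(\tau-t)^{j-1}.$$

Given the first $t$ steps, and on the event $\tau>t$, the remainder $\tau-t$ is the time needed to reach the target from the current vertex. The induction hypothesis therefore yields

$$\mathbb E[\tau^j]\le j\cdot(j-1)!\,(b/2)^{j-1}\sum_{t\ge0}\Pr[\tau>t]=j!\,(b/2)^{j-1}\,\mathbb E[\tau]\le j!\,(b/2)^j.$$

Given its destination, a round has length $Y=\tau_1+\tau_2$ for two such times. The claim follows from $Y^j\le2^{j-1}(\tau_1^j+\tau_2^j)$. $\square$

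### A.4 Proof of Theorem 3

For the analysis, let the walk continue forever, so that every $T_v$ is defined. The algorithm finds all these times if none exceeds $N$. Note that $\alpha\le1$ and $\alpha k\ge1$ by Eq. (2).

**Concentration.** Fix $v$ and write $T_v=Y_1+\dots+Y_k$, where $Y_i$ is the length of the $i$-th round with home $v$. The tokens do not influence the walk. Each round uses a fresh destination, and each round after the first starts at $v$. By the strong Markov property, the $Y_i$ are independent.

Let $\lambda=\pm\alpha/(4b)$. Expanding the exponential and applying Lemma 2, we get

$$\mathbb E\big[e^{\lambda Y_i}\big]\le1+\lambda\,\mathbb E[Y_i]+\sum_{j\ge2}(\alpha/4)^j\le\exp\big(\lambda\,\mathbb E[Y_i]+\alpha^2/8\big).$$

Thus $\mathbb E\big[e^{\lambda(T_v-\mathbb E[T_v])}\big]\le e^{\alpha^2k/8}$. Markov's inequality, applied for both signs of $\lambda$, gives

$$\Pr\big[\,|T_v-\mathbb E[T_v]|>\alpha bk\,\big]\le2e^{\alpha^2k/8-\alpha^2k/4}=2e^{-\alpha^2k/8}\le\delta/n.$$

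By the union bound, with probability at least $1-\delta$,

$$|T_v-\mathbb E[T_v]|\le\alpha bk\qquad\text{for all }v\in V.\tag{3}$$

**Accuracy.** Suppose that (3) holds. Lemma 2 gives $\mathbb E[T_v]\le bk$, so $T_v\le2bk=N$ and all tokens retire.

Also by Lemma 2, the rounds $2,\dots,k$ have mean $2m\rho(v)$, and both this number and $\mathbb E[Y_1]$ lie in $[0,b]$. Hence $|\mathbb E[T_v]-2mk\rho(v)|\le b\le\alpha bk$. Together with (3), this gives

$$|\tilde\rho(v)-\rho(v)|\le\frac{2\alpha bk}{2mk}=8\alpha\operatorname{ecc}(u)=\frac{2\epsilon}3\qquad\text{for all }v\in V.$$

By Eq. (1), every returned entry has error at most $\frac{2\epsilon}3+\frac12\cdot\frac{2\epsilon}3=\epsilon$.

**Running time.** The breadth-first search takes $\mathcal O(m)$ time and the walk takes $\mathcal O(N)$ time. Each token is removed from a bucket at most $2k$ times. Since $n\le m+1$, every run takes time

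$$\mathcal O(m+N+nk)=\mathcal O\big(m\cdot\operatorname{ecc}(u)\cdot k\big)=\mathcal O\big(m\cdot\operatorname{ecc}^3(u)\cdot\epsilon^{-2}\cdot\log(m/\delta)\big).$$

Substituting $\operatorname{ecc}(u)=\mathcal O(\log n)$ and $\delta=1/n$ gives the bound for small-world graphs. $\square$
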